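\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[british]{babel}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Exp}{\mathbb{E}\,}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Var}{\mathbb{V}\mathrm{ar}\,}
\newcommand{\hull}{\mathop{\mathrm{hull}}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\spara}{\sigma^2_{\mu}}

\title{The Perimeter of a Planar Random Walk with Drift:\\ A One-Step Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L_n$ be the perimeter length of the convex hull of $n$ steps of a planar
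random walk with non-zero drift and finite second moment. Wade and Xu proved that
$L_n-\Exp L_n$ agrees with a sum of independent random variables up to an error
that is $o(\sqrt n)$ in $L^2$. They deduced the limit of $n^{-1}\Var L_n$ and a
central limit theorem. We give a short proof of these results under the same
hypotheses. It rests on one inequality, which describes what happens to the
minimum of a one-dimensional walk when its first step is deleted. No martingales,
maximal inequalities, uniform integrability or fluctuation identities are needed.
The same proof treats the mean width and the diameter in any dimension.
\end{abstract}

\section*{Notations}

\begin{tabular}{lll}
$S_n$, $Z_i$ & : & the planar walk and its increments\\
$L_n$ & : & the perimeter length of $\hull(S_0,\ldots,S_n)$\\
$\mu$, $\hat\mu$ & : & the drift $\Exp Z_1$ and its direction $\mu/\|\mu\|$\\
$\spara$ & : & $=\Var(Z_1\cdot\hat\mu)$\\
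$\be_\theta$ & : & $=(\cos\theta,\sin\theta)$\\
$x^+$, $\|X\|_2$ & : & $\max(x,0)$ and $(\Exp[X^2])^{1/2}$
\end{tabular}

\section{Introduction}

\subsection{Background on convex hulls of random walks}

The mean perimeter length of the convex hull of a planar random walk was computed
by Spitzer and Widom \cite{sw} from Cauchy's formula. Snyder and Steele \cite{ss}
bounded the variance by a multiple of the number of steps, and asked whether this
is the right order.

For walks with drift, Wade and Xu \cite{wx} answered the question and found a
central limit theorem. These are the main theorems on the perimeter in Xu's thesis
\cite[Theorems 5.12--5.14]{xu}. Their proof resamples one increment at a time,
locates the extrema of the projected walks, and approximates the resulting
martingale differences. McRedmond and Wade \cite{mw} combined that result with the
Spitzer--Widom formula to remove the centring from the approximation.

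The work closest to ours is that of Cygan, Kralj, Sandri\'c, \v Sebek, Wade and
Wong \cite{six}, which covers any finite number of walks. They first prove an
$L^2$ version of a theorem of Wald \cite{wald}: the maximum of a one-dimensional
walk with positive drift differs from its endpoint by $o(\sqrt n)$ in $L^2$
\cite[\S2]{six}. They then pass to the perimeter through Cauchy's formula. The
plan of comparing projected extrema with endpoints, which we follow, is theirs.

\subsection{Introduction of the model}

Take i.i.d.\ random vectors $Z_1,Z_2,\ldots$ in $\R^2$, and put $S_0=0$ and
$S_n=Z_1+\cdots+Z_n$. Write $L_n$ for the perimeter length of
$\hull(S_0,\ldots,S_n)$, counting a line segment twice. Our only hypothesis is
\begin{equation}\tag{M}\label{M}
\Exp[\|Z_1\|^2]<\infty \quad\text{and}\quad \mu:=\Exp Z_1\neq0 .
\end{equation}
With $\hat\mu$ and $\spara$ as above, we prove that
\[
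\frac{L_n-2S_n\cdot\hat\mu}{\sqrt n}\to0 \text{ in } L^2,
\qquad \frac{\Var L_n}{n}\to4\spara ,
\]
and that $L_n$ is asymptotically normal when $\spara>0$.

The difficulty lies in the $L^2$ convergence. The overall minimum of a
one-dimensional walk with positive drift is finite, but under a second moment
assumption it need not be square-integrable \cite{kw}. The usual remedy is a
separate proof that the normalized squared extrema are uniformly integrable. One
also needs a bound valid in all directions, because the projected drift tends to
zero as the direction becomes orthogonal to $\mu$.

Our contribution is to replace both steps by Lemma~\ref{lem:step}, an inequality
for fixed $n$ and any non-negative drift, proved by expanding one square. The
recursion behind it is Lindley's \cite{lindley}, and squaring that recursion is
Kingman's device for bounding the mean waiting time in a queue \cite{kingman}. We
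square only the excess over a level $c$, which makes the quadratic term small.

\subsection{Outline of the paper}

Section~\ref{sec:pre} lists the classical facts that we use.
Section~\ref{sec:main} contains the whole proof. Section~\ref{sec:end} extends it
to higher dimensions and discusses the degenerate case. The results of \cite{xu}
on the area and on walks without drift are not considered here.

\section{Mathematical prerequisites}\label{sec:pre}

\subsection{Convergence of random variables}

Besides Fubini's theorem and dominated convergence, we use three textbook facts
(see \cite{durrett}). Let $T_n$ be the partial sums of i.i.d.\ real random
variables with mean $a$ and finite variance $s^2$. The strong law of large numbers
says that $T_n/n\to a$ a.s.; thus $\inf_n T_n>-\infty$ a.s.\ if $a>0$. The central
limit theorem says that $n^{-1/2}(T_n-na)\to\mathcal N(0,s^2)$ in distribution.
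Slutsky's theorem says that a limit in distribution is unchanged if we add a term
tending to $0$ in probability, or multiply by a factor tending to $1$.

\subsection{Cauchy formula}

Cauchy's formula for the hull of the walk reads
\begin{equation}\label{eq:cauchy}
L_n=\int_0^\pi\Big(\max_{0\le k\le n}S_k\cdot\be_\theta
-\min_{0\le k\le n}S_k\cdot\be_\theta\Big)\ud\theta .
\end{equation}
For completeness, here is the standard proof. Let $a_1,\ldots,a_m$ be the edge
vectors met in one circuit of the boundary. During the circuit, the projection
onto $\be_\theta$ goes once from its minimum to its maximum and once back. So the
integrand equals $\frac12\sum_j|a_j\cdot\be_\theta|$, and \eqref{eq:cauchy}
follows from $\int_0^\pi|a\cdot\be_\theta|\ud\theta=2\|a\|$.

\section{Asymptotics for the perimeter length}\label{sec:main}

\subsection{Control of the minimum}

Let $\xi_1,\xi_2,\ldots$ be i.i.d.\ real random variables, with partial sums
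$T_0=0$ and $T_k=\xi_1+\cdots+\xi_k$. For $0\le n\le\infty$, define the depth of
the walk, and the depth of the walk with its first step deleted, by
\[
V_n:=\sup_{0\le k\le n}(-T_k),\qquad V_n':=\sup_{0\le k\le n}(T_1-T_{k+1}).
\]
Then $V_n'$ is independent of $\xi_1$ and has the law of $V_n$. Put
$K:=|\xi_1|+V_\infty'$. By the strong law, $K<\infty$ a.s.\ when $\Exp\xi_1>0$.

\begin{lemma}\label{lem:step}
Suppose that $\Exp[\xi_1^2]<\infty$ and $\Exp\xi_1\ge0$. For every integer
$n\geq1$ and every $c\ge0$,
\[
\Exp[V_n^2]\le 2c^2+2n\,\Exp\big[\xi_1^2\,\1\{K>c\}\big].
\]
\end{lemma}

\begin{proof}
Set $U_n:=(V_n-c)^+$ and $U_n':=(V_n'-c)^+$. These are square-integrable, since
$0\le V_n\le|\xi_1|+\cdots+|\xi_n|$. Separating the term $k=0$ in the definition
of $V_n$ gives $V_n=(V_{n-1}'-\xi_1)^+$, so
\[
U_n=(V_{n-1}'-c-\xi_1)^+\le|U_{n-1}'-\xi_1| .
\]
If $K\le c$, then $U_n=U_{n-1}'=0$. Therefore
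\begin{equation}\label{eq:step}
U_n^2\le (U_{n-1}')^2-2U_{n-1}'\xi_1+\xi_1^2\,\1\{K>c\};
\end{equation}
indeed, the right side is $(U_{n-1}'-\xi_1)^2$ when $K>c$, and both sides vanish
otherwise. By independence,
$\Exp[U_{n-1}'\xi_1]=\Exp[U_{n-1}]\,\Exp[\xi_1]\ge0$. Hence
\[
\Exp[U_n^2]\le\Exp[U_{n-1}^2]+\Exp\big[\xi_1^2\,\1\{K>c\}\big].
\]
Now iterate down to $U_0=0$, and use $V_n^2\le(c+U_n)^2\le2c^2+2U_n^2$.
\end{proof}

\subsection{Approximation for the perimeter length}

\begin{theorem}\label{thm:approx}
Suppose that \eqref{M} holds. Then, as $n\to\infty$,
\[
\frac{L_n-2S_n\cdot\hat\mu}{\sqrt n}\to0
\quad\text{and}\quad
\frac{L_n-\Exp L_n-2\sum_{i=1}^n(Z_i-\mu)\cdot\hat\mu}{\sqrt n}\to0,
\quad\text{in } L^2 .
\]
\end{theorem}

\begin{proof}
Rotate the plane so that $\hat\mu=\be_{\pi/2}$. For $\theta\in(0,\pi)$, let
$V_n(\theta)$ and $K(\theta)$ be the variables defined above for the increments
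$\xi_i=Z_i\cdot\be_\theta$. These increments have mean $\|\mu\|\sin\theta>0$, so
$K(\theta)<\infty$ a.s. Also let
\[
\bar V_n(\theta):=\max_{0\le k\le n}(S_k-S_n)\cdot\be_\theta .
\]
This is $V_n(\theta)$ for the reversed increments $Z_n,\ldots,Z_1$, so the two
have the same law.

Since $\int_0^\pi\be_\theta\ud\theta=2\hat\mu$, subtracting $S_n\cdot\be_\theta$
from the integrand in \eqref{eq:cauchy} gives
\begin{equation}\label{eq:R}
R_n:=L_n-2S_n\cdot\hat\mu
=\int_0^\pi\big(\bar V_n(\theta)+V_n(\theta)\big)\ud\theta .
\end{equation}
By the Cauchy--Schwarz inequality and then Lemma~\ref{lem:step}, for any $c\ge0$,
\begin{equation}\label{eq:bound}
\frac{\Exp[R_n^2]}{n}
\le\frac{4\pi}{n}\int_0^\pi\Exp[V_n(\theta)^2]\ud\theta
\le\frac{8\pi^2c^2}{n}
+8\pi\int_0^\pi\Exp\big[\|Z_1\|^2\,\1\{K(\theta)>c\}\big]\ud\theta .
\end{equation}
The last integral does not depend on $n$. It tends to $0$ as $c\to\infty$, by
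dominated convergence on $(0,\pi)\times\Omega$ with dominating function
$\|Z_1\|^2$. Letting $n\to\infty$ and then $c\to\infty$ proves the first limit.

The numerator in the second limit is $R_n-\Exp R_n$, and
$\Var R_n\le\Exp[R_n^2]$.
\end{proof}

\subsection{Proofs for the variance limit and the central limit theorem}

The remaining deductions are routine, and are as in \cite{wx,xu}. Write
\[
\eta_n:=\frac{L_n-\Exp L_n}{\sqrt n},\qquad
\zeta_n:=\frac{2}{\sqrt n}\sum_{i=1}^n(Z_i-\mu)\cdot\hat\mu .
\]
Then $\|\zeta_n\|_2^2=4\spara$ for all $n$, and $\|\eta_n-\zeta_n\|_2\to0$ by
Theorem~\ref{thm:approx}.

\begin{theorem}\label{thm:var}
Suppose that \eqref{M} holds. Then $\lim_{n\to\infty}n^{-1}\Var L_n=4\spara$.
\end{theorem}

\begin{proof}
We have $n^{-1}\Var L_n=\|\eta_n\|_2^2$ and
$\big|\|\eta_n\|_2-\|\zeta_n\|_2\big|\le\|\eta_n-\zeta_n\|_2\to0$.
\end{proof}

\begin{theorem}\label{thm:clt}
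Suppose that \eqref{M} holds and $\spara>0$. Let $\Phi$ be the distribution
function of $\mathcal N(0,1)$. Then, for every $x\in\R$,
\[
\lim_{n\to\infty}\Pr\bigg[\frac{L_n-\Exp L_n}{\sqrt{\Var L_n}}\le x\bigg]
=\lim_{n\to\infty}\Pr\bigg[\frac{L_n-\Exp L_n}{\sqrt{4\spara n}}\le x\bigg]
=\Phi(x).
\]
\end{theorem}

\begin{proof}
The central limit theorem gives $\zeta_n\to\mathcal N(0,4\spara)$ in distribution.
By Slutsky's theorem $\eta_n$ has the same limit, which is the second assertion.
The first follows because $\Var L_n/(4\spara n)\to1$, by Theorem~\ref{thm:var}.
\end{proof}

\begin{remark}
Even the strong law can be avoided. Take expectations in \eqref{eq:step} with
$c=0$, and use $\Exp[V_n^2]\ge\Exp[V_{n-1}^2]$, to get
$2\,\Exp[\xi_1]\,\Exp[V_{n-1}]\le\Exp[\xi_1^2]$. This is a form of Kingman's bound
\cite{kingman}. When $\Exp\xi_1>0$ it shows, by monotone convergence, that
$\Exp K<\infty$. So Theorems~\ref{thm:approx} and~\ref{thm:var} follow from
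\eqref{eq:cauchy} and \eqref{eq:step} without any limit theorem for sums of
independent random variables.
\end{remark}

\section{Conclusions and open problems}\label{sec:end}

\subsection{Higher dimensions}

Let the walk now take values in $\R^d$, $d\ge2$, and let $D_n$ be the diameter of
its hull. Let $\nu$ be the uniform probability measure on the hemisphere
$\{u:\|u\|=1,\ u\cdot\mu>0\}$. Opposite directions give the same width, so the
mean width of the hull is
\[
W_n=\int\Big(\max_{0\le k\le n}S_k\cdot u-\min_{0\le k\le n}S_k\cdot u\Big)\,
\nu(\mathrm du).
\]
By symmetry $\int u\,\nu(\mathrm du)=\kappa\hat\mu$, where $\kappa>0$ is the mean
width of a unit segment. The quantity $W_n/\kappa$ is the first intrinsic volume
of the hull. A linear upper bound for its variance was given in \cite{css}. For
$d=2$, the statement below on the diameter is due to McRedmond and Wade \cite{mw}.

\begin{proposition}
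Suppose that \eqref{M} holds in $\R^d$, and let $F_n$ be either $W_n/\kappa$ or
$D_n$. Then $n^{-1/2}(F_n-S_n\cdot\hat\mu)\to0$ in $L^2$. Consequently
$n^{-1}\Var F_n\to\spara$, and $n^{-1/2}(F_n-\Exp F_n)\to\mathcal N(0,\spara)$ in
distribution.
\end{proposition}

\begin{proof}
Replace $\be_\theta$ by $u$ and $\mathrm d\theta$ by $\nu(\mathrm du)$ in the
proof of Theorem~\ref{thm:approx}. Then \eqref{eq:R} becomes
$W_n-\kappa S_n\cdot\hat\mu=\int(\bar V_n(u)+V_n(u))\,\nu(\mathrm du)$, and
\eqref{eq:bound} becomes
\[
\frac1n\Exp\big[(W_n-\kappa S_n\cdot\hat\mu)^2\big]
\le\frac{8c^2}{n}
+8\int\Exp\big[\|Z_1\|^2\,\1\{K(u)>c\}\big]\,\nu(\mathrm du).
\]
Let $n\to\infty$ and then $c\to\infty$ to get the approximation for $W_n/\kappa$.
The hull contains a segment of length $D_n$, so
$S_n\cdot\hat\mu\le D_n\le W_n/\kappa$, which gives the approximation for $D_n$.
The two consequences follow as in Theorems~\ref{thm:var} and~\ref{thm:clt}.
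\end{proof}

\subsection{The degenerate case}

When $\spara=0$, Theorem~\ref{thm:var} gives only $\Var L_n=o(n)$, as in
\cite{wx,xu}. Alsmeyer, Kabluchko, Marynych and Vysotsky \cite{akmv} improved this
to $O(\log n)$ under a third moment assumption, and posed the problem of finding a
limit law for $L_n$. In this case all the fluctuations come from the remainder
\eqref{eq:R}, and our bound is too coarse to describe them.

\end{document}
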